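\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}

\begin{document}

\title[Rho-sigma bounds]{A short proof of the rho-sigma bounds for groups with trivial Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\rho(G)$ be the set of primes dividing some irreducible character degree, and let $\sigma(G)$ be the largest number of primes dividing a single degree. Akhlaghi, Dolfi and Pacifici proved that $|\rho(G)|\le\max\{2\sigma(G)+1,\,3\sigma(G)-4\}$ when the Fitting subgroup of $G$ is trivial. We give a short direct proof. A random colouring of the simple factors of the socle produces three characters of $G$, and both bounds follow by counting how many of the three degrees can be made divisible by $2$ and by $3$. We also give short derivations of the bound $|\rho(G)|\le3\sigma(G)$ for solvable groups, and for groups in which the layer has a solvable centralizer.
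\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions on the arithmetic of character degrees asks how many primes can occur in the degrees of a finite group $G$, if only a few occur in each of them. For $\chi\in\Irr(G)$ write $\pi(\chi)$ for the set of prime divisors of $\chi(1)$, and put
\[
\rho(G)=\bigcup_{\chi\in\Irr(G)}\pi(\chi),\qquad \sigma(G)=\max_{\chi\in\Irr(G)}|\pi(\chi)|.
\]
According to Huppert's \emph{$\rho$-$\sigma$ conjecture}, $|\rho(G)|$ should be at most $3\sigma(G)$ in general, and at most $2\sigma(G)$ for solvable groups.

Alvis and Barry \cite{AB} settled the case of simple groups. Manz and Wolf \cite{MW0} obtained the bound $3\sigma(G)+2$ for solvable groups, and Casolo and Dolfi \cite{CD} the bound $7\sigma(G)$ for all groups. Manz and Wolf also asked whether $2\sigma(G)+1$ is always an upper bound, which Tong-Viet \cite{TV} confirmed for almost simple groups. The answer is negative in general: the direct product of the groups $\PSL_2(p)$ for $p=29,67,157,227$ has $|\rho(G)|=14$ and $\sigma(G)=6$ (see \cite[Example~1.1]{ADP}). The sharp bounds for groups with trivial Fitting subgroup are the main result of Akhlaghi, Dolfi and Pacifici \cite{ADP}, and our purpose is to give a simpler proof of that result.

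\begin{ThmA}
Suppose that $G$ is a finite group and $\bF(G)=1$.
\begin{enumerate}[\upshape(a)]
\item If $\sigma(G)\le5$, then $|\rho(G)|\le2\sigma(G)+1$.
\item If $\sigma(G)\ge6$, then $|\rho(G)|\le3\sigma(G)-4$.
\end{enumerate}
\end{ThmA}

The proof in \cite{ADP} first treats, by induction, the groups without simple characteristic subgroups. It then obtains (a) from a long analysis of a minimal counterexample, which draws on Tong-Viet's theorem and on several results about character degree graphs. Part (b) is deduced from (a) by another induction. None of these steps is needed here. We treat all the simple factors of the socle alike, and read (a) and (b) off the single inequality \eqref{eq:column} below.

Two preliminary results make this possible. Proposition~\ref{colour} says that a suitable random $4$-colouring of a permutation domain detects each odd prime divisor of the group order with probability at least $1/2$. It replaces \cite[Proposition~1]{CD}. Since it applies to each prime separately, it leaves us free to deal with $2$ and $3$ inside the socle. Proposition~\ref{simple} is a variant of \cite[Proposition~2.3]{ADP} on simple groups. Its proof uses one torus rather than two, except in the Suzuki and Ree groups. Like the original, our argument depends on the classification of finite simple groups. Besides standard character theory, including that of groups of Lie type, it uses a theorem of Seress and Dolfi on primitive groups, and the alternating and sporadic cases of \cite{AB}.

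Several of the ideas are borrowed. Encoding a partition of the simple factors by characters of different degrees is the method of \cite{CD,ADP}. Covering the primes of a simple group by three characters goes back to \cite{AB}, and the use of primitive prime divisors to control field automorphisms follows \cite{MT,TV}. Averaging one prime at a time is familiar from the class-size version of the conjecture \cite{Cas}.

The other two theorems of \cite{ADP} also have short proofs, which we include.

\begin{ThmB}
Every finite solvable group $G$ satisfies $|\rho(G)|\le3\sigma(G)$.
\end{ThmB}

\begin{ThmC}
If the layer $\mathbf E(G)$ of the finite group $G$ has a solvable centralizer in $G$, then $|\rho(G)|\le3\sigma(G)$.
\end{ThmC}

For Theorem~B we take as given the estimate behind the bound $3\sigma(G)+2$ of Manz and Wolf, and show that removing the constant requires no further orbit theorems. As reported in \cite{Mo}, Theorem~B was also obtained by Liu and Yang \cite{LY}; we have not compared our argument with theirs.

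Apart from algebraic groups, all groups below are finite.

\section{Preliminaries}

We write $\pi(G)$ for the set of prime divisors of $|G|$, and $I_G(\theta)$ for the inertia group of a character $\theta$ of a normal subgroup. The following facts will be used freely.
\begin{itemize}
\item Let $N\trianglelefteq G$. If $\theta\in\Irr(N)$, then $\theta(1)|G:I_G(\theta)|$ divides the degree of every irreducible character of $G$ over $\theta$. If $H\le G$, then $|N:N\cap H|$ divides $|G:H|$.
\item A prime $p$ lies outside $\rho(G)$ if and only if $G$ has a normal abelian Sylow $p$-subgroup (the It\^o--Michler theorem \cite{Mi}).
\item A non-solvable group has at least four distinct irreducible character degrees \cite[12.6 and 12.15]{Is}.
\end{itemize}

A \emph{colouring} of a set $\Omega$ is a map $c\colon\Omega\to\{1,2,3,4\}$. If $H$ acts on $\Omega$, then $H_c$ denotes the subgroup that stabilizes every colour class. By Seress \cite[Theorem~2]{Se} and Dolfi \cite[Lemma~1]{Do}, \emph{a primitive group $H\le\operatorname{Sym}(\Omega)$ not containing $\operatorname{Alt}(\Omega)$ admits a colouring with $H_c=1$}; see also \cite[Section~1]{DHM}.

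\begin{proposition}\label{colour}
Let $H$ be a permutation group on a finite set $\Omega$. There is a probability distribution on the colourings $c$ of $\Omega$ under which each odd prime in $\pi(H)$ divides $|H:H_c|$ with probability at least $1/2$. Hence, for every set $\tau\subseteq\pi(H)$ of odd primes, some index $|H:H_c|$ is divisible by at least half of the primes in $\tau$.
\end{proposition}

\begin{proof}
The second statement follows from the first by taking expectations. We prove the first by induction on $n=|\Omega|$. If $H$ is intransitive, colour each orbit by induction. This suffices, because every prime in $\pi(H)$ divides the order of the group induced on some orbit.

Suppose that $H$ is transitive with a non-trivial block system $\mathcal B$. Let $N$ be the kernel of the action on $\mathcal B$, and fix $B\in\mathcal B$. As $N$ induces isomorphic groups on all the blocks, every prime in $\pi(H)$ divides $|H/N|$ or the order of the group induced by $N$ on $B$. Take random colourings $c_1$ of $\mathcal B$ and $c_2$ of $B$ for these two groups, and rename the colours of $c_2$ so that the colour $c_1(B)$ occurs in $B$. Let $c$ agree with $c_2$ on $B$, and be constant with value $c_1(B')$ on every other block $B'$. Either $c$ is the pull-back of $c_1$, or $B$ is the only block that is not monochromatic. In both cases $H_c\le H_{c_1}$. Also $N_c=N_{c_2}$. So $|H:H_c|$ is divisible by $|H:H_{c_1}|$ and by $|N:N_{c_2}|$, as required.

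By the theorem of Seress and Dolfi we may now assume that $H\ge\operatorname{Alt}(\Omega)$, and clearly that $n\ge3$. Choose an integer $a$ uniformly from $[1,n/3]$, and take colour classes of sizes
\[
a-1,\quad a,\quad a+1,\quad n-3a.
\]
Up to a factor $2$, the index $|H:H_c|$ is the corresponding multinomial coefficient. Let $p\le n$ be an odd prime. Write $\bar m\in[0,p-1]$ for the residue of $m$ modulo $p$, and put $b=\lfloor\bar n/3\rfloor$.

If $p$ does not divide the multinomial coefficient, then by Legendre's formula the residues of the four sizes add up to $\bar n$. The first three residues add up to $p$ if $\bar a=0$, to $2p-3\ge p$ if $\bar a=p-1$, and to $3\bar a$ otherwise. So we must have $1\le\bar a\le b$; call such values of $a$ \emph{bad}. Send a bad $a$ to $a+b$ if $a<p$, and to $a-b$ if $a>p$. The image lies in $[1,n/3]$, because $6b\le2\bar n<n$. Modulo $p$, it lies in $[b+1,2b]$ in the first case and in $[p-b+1,p]$ in the second. Since $3b<p$, the map is injective and none of its values is bad. Thus at most half of the values of $a$ are bad.
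\end{proof}

We turn to simple groups. For the order formulas, maximal tori and Deligne--Lusztig characters of groups of Lie type we refer to \cite[Chapters 2, 3 and 7]{Car}.

\begin{proposition}\label{simple}
Every non-abelian simple group $S$ has irreducible characters $\alpha$ and $\beta$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item At most one prime in $\pi(S)$ fails to divide $\alpha(1)\beta(1)$. If there is such a prime and it is odd, then $3\in\pi(S)$.
\item No automorphism of $S$ of prime order $r\notin\pi(S)$ fixes $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only the Suzuki groups have order prime to $3$, and for them the prime omitted below is $2$. So the second sentence of (a) needs no further attention.

If $S$ is alternating of degree at least $6$, or sporadic other than $J_1$, then $\pi(S)=\pi(\alpha)\cup\pi(\beta)$ for suitable $\alpha,\beta\in\Irr(S)$, by \cite[Theorems B(i) and C]{AB}. For $\PSL_2(p)$ with $p\ge7$ prime, take the degrees $p\pm1$. For the groups below, take the degrees shown \cite{Atlas}, with $\alpha=\beta$ when only one is given.
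\[
\begin{array}{cccccccc}
J_1&{}^2F_4(2)'&L_2(8)&L_3(4)&L_6(2)&U_4(2)&S_6(2)&O_8^+(2)\\
120,\,133&78&7,\,9&20,\,63&9765&30&210&210
\end{array}
\]
In all these cases $\pi(\operatorname{Out}(S))\subseteq\{2,3\}\subseteq\pi(S)$, so (b) is vacuous.

We may now assume that $S=L/\bZ(L)$ with $L=\bG^F$, where $\bG$ is a simply connected simple algebraic group in characteristic $p$ and $F$ is a Steinberg map. Let $q=p^f$ be the field parameter, taken to be an odd power of $p$ for the Suzuki and Ree groups. The order formula gives $|L|_{p'}=P(q)$, where $P$ is a product of cyclotomic polynomials $\Phi_d$. Let $e$ be the largest $d$ that occurs, and call a prime \emph{primitive} if $q$ has order $e$ modulo that prime. The simple groups with $ef=2$ or $p^{ef}=2^6$ were treated above. So Zsigmondy's theorem gives a prime $\ell$ modulo which $p$ has order $ef$. In particular $\ell$ is primitive.

\smallskip
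\emph{Step 1. If $\bT$ is an $F$-stable maximal torus and the order of $\theta\in\Irr(\bT^F)$ is a primitive prime $u$, then $\pm R_{\bT}(\theta)$ is an irreducible character of $S$ of degree $P(q)/|\bT^F|$.}

Let $y\in\bT^F$ have order $u$. As $\bG$ is simply connected, $\bC_{\bG}(y)$ is connected and reductive. If it were larger than $\bT$, then $y$ would centralize an element of order $p$ of $L$. By the Borel--Tits theorem \cite[Theorem~3.1.3]{GLS}, $y$ would then lie in a proper parabolic subgroup of $L$. But the order formulas show that these subgroups have order prime to $u$. Thus $\bC_{\bG}(y)=\bT$. It follows that $u\nmid|\bZ(L)|$, and that $\bN_L(\bT)/\bT^F$ acts fixed-point-freely on the Sylow $u$-subgroup of $\bT^F$, hence also on its dual group. So $\theta$ is trivial on $\bZ(L)$ and in general position, which gives the claim.

\smallskip
\emph{Step 2. Choice of $\alpha$ and $\beta$ with $\pi(S)-\{p\}\subseteq\pi(\alpha)\cup\pi(\beta)$.}

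The groups ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$ have two maximal tori of orders $q+1\pm\sqrt{2q}$, $q+1\pm\sqrt{3q}$ and $q^2+q+1\pm(q+1)\sqrt{2q}$ respectively. The two orders are coprime, their product is $\Phi_e(q)$, and all their prime divisors are primitive. Take for $\alpha$ and $\beta$ the characters given by Step~1 for these two tori, with $\alpha$ coming from a character $\theta$ of order $\ell$.

For the other types let $\bT$ be a (twisted) Coxeter torus. Then $|\bT^F|=t(q)$, where $t(x)$ is as follows.
\[
\begin{array}{ll@{\qquad}ll}
A_{n-1}&(x^n-1)/(x-1)&D_n&(x^{n-1}+1)(x+1)\\
{}^2A_{n-1},\ n\text{ odd}&(x^n+1)/(x+1)&E_6&\Phi_{12}\Phi_3\\
{}^2A_{n-1},\ n\text{ even}&x^{n-1}+1&E_7&\Phi_{18}\Phi_2\\
B_n,\ C_n,\ {}^2D_n&x^n+1&\text{all others}&\Phi_e
\end{array}
\]
In each case $\Phi_e$ divides $t$, and every other cyclotomic factor of $t$ has larger multiplicity in $P$ than in $t$. Indeed, in the classical types such a factor also divides an earlier term $x^i\pm1$ of the order formula. Moreover $\Phi_2^3$ divides $P$ in types $D_n$ and $E_7$, and $\Phi_3^3$ divides $P$ in type $E_6$.

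Let $\alpha=\pm R_{\bT}(\theta)$ with $\theta$ of order $\ell$. Consider a prime $u\in\pi(S)-\{p\}$, and let $d$ be the order of $q$ modulo $u$. The order formula shows that $\Phi_d$ divides $P$. If $d<e$, then $\Phi_d$ divides $P/t$, and so $u$ divides $\alpha(1)$.

Only the primitive primes remain. By the It\^o--Michler theorem, some $\beta\in\Irr(S)$ has degree divisible by $\ell$. By Lusztig's degree formula (see \cite[Sections 2.3 and 2.6]{GM}), every irreducible character degree of $L$ has the form $m^{-1}q^a\prod_{d\le e}\Phi_d(q)^{a_d}$, where $a,a_d\ge0$ and the prime divisors of the integer $m$ divide the order of the Weyl group. These prime divisors are at most $e$, whereas primitive primes exceed $e$. For $\beta$ we have $a_e\ge1$, since $\ell$ divides $\beta(1)$. Hence every primitive prime divides $\beta(1)$, and (a) is proved.

\smallskip
\emph{Step 3. Proof of \textup{(b)}.}

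In all cases $\alpha=\pm R_{\bT}(\theta)$ with $\theta$ of order $\ell$, and every $\operatorname{Aut}(S)$-conjugate of $\alpha$ has the same form. A subgroup of $\operatorname{Aut}(S)$ of prime order $r\notin\pi(S)$ is conjugate to a group of field automorphisms, by \cite[Theorem~2.5.1]{GLS} and Sylow's theorem. So if (b) fails, we may assume that $\alpha$ is fixed by a Steinberg map $F_0$ with $F_0^r=F$, where $|\bG^{F_0}|_{p'}=P(p^{f/r})$. By the orthogonality of Deligne--Lusztig characters, $F_0$ permutes the $L$-conjugates of the pair $(\bT,\theta)$. Their number is prime to $r$, so $F_0$ fixes one of them. Thus $F_0$ fixes a character of order $\ell$ of an abelian subgroup of $L$, and therefore an element of order $\ell$ of that subgroup. Then $\ell$ divides $p^{df/r}-1$ for some $d\le e$, contrary to the choice of $\ell$.
\end{proof}

\section{Groups with trivial Fitting subgroup: a proof of Theorem~A}\label{main}

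Throughout this section $G\neq1$ and $\bF(G)=1$. The socle $M$ of $G$ is then the direct product of a set $\Omega$ of non-abelian simple groups, and $\bC_G(M)=1$. Let $K$ be the kernel of the action of $G$ on $\Omega$, and let $S_1,\dots,S_n$ represent the orbits. For $\chi\in\Irr(S_i)$, put
\[
d(\chi)=\chi(1)\,|K:I_K(\chi)|.
\]

\begin{lemma}\label{glue}
Let $\tau\subseteq\pi(G)-\pi(K)$, and let $\chi_i\in\Irr(S_i)$ for $1\le i\le n$. Then there is $\theta\in\Irr(M)$ such that $\theta(1)|G:I_G(\theta)|$ is divisible by each $d(\chi_i)$ and by at least half of the primes in $\tau$.
\end{lemma}

\begin{proof}
Since $|K|$ is even, $\tau$ consists of odd prime divisors of $|G/K|$. By Proposition~\ref{colour}, there is a colouring $c$ of $\Omega$ such that at least half of them divide $|G:G_c|$. For each $i$, assign four distinct character degrees of $S_i$ to the four colours, with $\chi_i(1)$ assigned to $c(S_i)$. For each $S$ in the orbit of $S_i$, choose $\theta_S\in\Irr(S)$ of the degree assigned to $c(S)$, taking $\theta_{S_i}=\chi_i$. Let $\theta$ be the product of all the $\theta_S$. Then $I_G(\theta)\le G_c$. Moreover $\chi_i(1)$ divides $\theta(1)$, and $|K:I_K(\chi_i)|$ divides $|K:I_K(\theta)|$, which divides $|G:I_G(\theta)|$.
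\end{proof}

Put $\pi_i=\pi(K/\bC_K(S_i))$. Since $\bC_G(M)=1$, we have $\pi(K)=\pi_1\cup\dots\cup\pi_n$. Take $\alpha_i,\beta_i\in\Irr(S_i)$ as in Proposition~\ref{simple}. By part (b) of that proposition, every prime in $\pi_i-\pi(S_i)$ divides $d(\alpha_i)$. Hence \emph{at most one prime in $\pi_i$ fails to divide $d(\alpha_i)d(\beta_i)$}. Such a prime lies in $\pi(S_i)$, so it divides the degree of some $\gamma_i\in\Irr(S_i)$. If there is no such prime, let $\gamma_i$ be the trivial character.

Form the $n\times3$ array with rows
\[
\bigl(d(\alpha_i),\ d(\beta_i),\ d(\gamma_i)\bigr),
\]
and let $C_j$ be the set of primes dividing some entry of column $j$. Then
\[
C_1\cup C_2\cup C_3=\pi(K),
\]
and Lemma~\ref{glue} gives
\begin{equation}\label{eq:column}
\sigma(G)\ \ge\ |C_j|+\tfrac12\,|\pi(G)-\pi(K)|\qquad(j=1,2,3).
\end{equation}
Both statements remain true if the entries within each row are rearranged.

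\begin{proof}[Proof of Theorem~A]
Write $\sigma=\sigma(G)$. We have $\rho(G)\subseteq\pi(G)$, and $2\sigma+1\ge3\sigma-4$ exactly when $\sigma\le5$. So it is enough to show that
\[
|\pi(G)|\le2\sigma+1\qquad\text{or}\qquad|\pi(G)|\le3\sigma-4.
\]
Let $X=\pi(K)-(C_1\cup C_2)$ in the original array, and put $k=|X|$. Adding the first two inequalities \eqref{eq:column}, we get
\begin{equation}\label{eq:two}
|\pi(G)|\le2\sigma+k-|C_1\cap C_2|.
\end{equation}
This remains true if the first two entries of some rows are swapped. If $k\le1$ we are done, so assume that $k\ge2$.

Each $\pi_i$ contains at most one prime of $X$. We may therefore number the rows so that $X=\{p_1,\dots,p_k\}$ and $\pi_i\cap X=\{p_i\}$ for $i\le k$. In particular, no prime of $X$ lies in both $\pi_1$ and $\pi_2$, so $2\notin X$. Proposition~\ref{simple}(a) now gives $3\in\pi_i$ for all $i\le k$, so $3\notin X$ as well. As $p_i$ is the only prime in $\pi_i$ that does not divide $d(\alpha_i)d(\beta_i)$, we conclude that
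\[
6\mid d(\alpha_i)d(\beta_i)\qquad(1\le i\le k).
\]
Thus each of the first $k$ rows is of one of two kinds. Call it \emph{joint} if one of its first two entries is divisible by $6$. Otherwise call it \emph{split}; then one of these entries is divisible by $2$ and the other by $3$.

If $k=2$, swap entries so that row $1$ has an even entry in column $1$, and row $2$ has one in column $2$. Then $2\in C_1\cap C_2$, and \eqref{eq:two} gives $|\pi(G)|\le2\sigma+1$.

If $k=3$, two of the three rows are of the same kind. Arranging their first two entries in opposite ways gives $2,3\in C_1\cap C_2$. Again \eqref{eq:two} gives $|\pi(G)|\le2\sigma+1$.

If $k\ge4$, we rearrange the first four rows so that $2$ and $3$ lie in all of $C_1,C_2,C_3$. When three of these rows are of the same kind, arrange them alike and then shift them cyclically by $0$, $1$ and $2$ places. Otherwise there are two rows of each kind. In that case the joint rows supply multiples of $6$ to columns $1$ and $2$, and the split rows supply a multiple of $2$ and a multiple of $3$ to column $3$. Now $|C_1|+|C_2|+|C_3|\ge|\pi(K)|+4$, and adding the three inequalities \eqref{eq:column} gives $|\pi(G)|\le3\sigma-4$.
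\end{proof}

\section{Solvable groups: a proof of Theorem~B}

Let $G$ be solvable, with ascending Fitting series $F_1=\bF(G)\le F_2\le\cdots$. We use three known facts.
\begin{enumerate}[(i)]
\item Some irreducible character degree of $G$ is divisible by at least half of the primes in $\pi(G/F_1)-\{2,3\}$. Thus $|\pi(G/F_1)|\le2\sigma(G)+2$ (Manz and Wolf \cite{MW0}; see \cite[\S17]{MW}).
\item If $H/\bF(H)$ is nilpotent, then some irreducible character degree of $H$ is divisible by all the primes in $\pi(H/\bF(H))$ \cite[Proposition~17.3]{MW}. Thus $|\pi(F_{i+1}/F_i)|\le\sigma(G)$ for $i\ge1$.
\item A solvable group $H$ with $\sigma(H)\le1$ has $|\rho(H)|\le2$ (Manz \cite{Ma}).
\end{enumerate}
The use of Gallagher's theorem below extends the one in \cite[Theorem~4.5]{ADP}.

\begin{proof}[Proof of Theorem~B]
Write $\sigma=\sigma(G)$. Let $N$ be the product of the non-abelian normal Sylow subgroups of $G$, so that $\rho(G)=\pi(N)\cup\pi(G/F_1)$. Choose $\varphi\in\Irr(N)$ with $\pi(\varphi)=\pi(N)$, and put $k=\sigma-|\pi(N)|\ge0$. It is enough to prove that
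\[
|\pi(G/F_1)|\le2\sigma+k.
\]
For $k\ge2$ this follows from (i).

Let $I=I_G(\varphi)$. As $N$ is a Hall subgroup, $\varphi$ extends to $I$. By Gallagher's theorem and the Clifford correspondence, $\varphi(1)|G:I|\beta(1)$ is an irreducible character degree of $G$ for every $\beta\in\Irr(I/N)$. So $|G:I|\beta(1)$, being prime to $|N|$, has at most $k$ prime divisors. If $k=0$, then $G/N$ is abelian and (ii) applies. Assume now that $k=1$, so that $\sigma\ge1$.

If $I=G$, then $\sigma(G/F_1)\le1$. By the It\^o--Michler theorem, $\pi(G/F_1)=\pi(F_2/F_1)\cup\rho(G/F_1)$. By (ii) and (iii), this set has at most $\sigma+2\le2\sigma+1$ elements.

If $I<G$, then $|G:I|$ and all the degrees of $I/N$ are powers of one prime $p$. So $I/N$ has an abelian Hall $p'$-subgroup, and hence so does $H=G/F_1$. By the Hall--Higman lemma, the latter subgroup lies in $\mathbf O_{p,p'}(H)$. This normal subgroup of $H$ is therefore metanilpotent and of $p$-power index. Thus $G/F_3$ is a $p$-group, and (ii) gives $|\pi(G/F_1)|\le2\sigma+1$.
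\end{proof}

\section{Combining the two cases: a proof of Theorem~C}

\begin{proof}[Proof of Theorem~C]
Put $E=\mathbf E(G)$, $R=\bC_G(E)$ and $Z=E\cap R=\bZ(E)$. By Theorem~B we may assume that $E\ne1$. Since $E$ is perfect, $\bC_G(E/Z)=R$. So $G/R$ has trivial Fitting subgroup, and its socle is $ER/R\cong E/Z$. Let $\pi=\pi(G/R)-\rho(R/Z)$.

We first check that $\rho(G)\subseteq\pi\cup\rho(R/Z)$. Let $p$ be a prime outside this union, and let $P$ be a Sylow $p$-subgroup of $G$. Then $P\le R$, and $PZ/Z$ is abelian and normal in $R/Z$. Also $p\nmid|E/Z|$, and so $p\nmid|Z|$ because $E$ is perfect. Hence $PZ=P\times Z$. It follows that $P$ is abelian and normal in $G$, so $p\notin\rho(G)$.

Now apply Section~\ref{main} to $G/R$. One of the three sets $C_j$ contains at least a third of $\pi\cap\pi(K)$. Use Lemma~\ref{glue} with that column and with $\tau=\pi-\pi(K)$. It gives $\theta\in\Irr(E/Z)$ such that $\theta(1)|G:I_G(\theta)|$ is divisible by at least a third of the primes in $\pi$. By Theorem~B, some $\beta\in\Irr(R/Z)$ has degree divisible by at least a third of the primes in $\rho(R/Z)$. An irreducible character of $G/Z$ lying over $\theta\times\beta\in\Irr(E/Z\times R/Z)$ has degree divisible by $\beta(1)\theta(1)|G:I_G(\theta)|$. Therefore
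\[
3\sigma(G)\ge|\pi|+|\rho(R/Z)|\ge|\rho(G)|.\qedhere
\]
\end{proof}

\end{document}
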